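# The Fermi-Surface Discontinuity in ³He-⁴He Liquid Mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ³He momentum distribution of ³He-⁴He mixtures described by an arbitrary symmetric correlation factor times plane-wave determinants. All exchange contributions are summed in closed form. At every concentration $x_3$, each ³He occupation number inside the Fermi sphere is at least $n_0x_4/(x_4+x_3/2)$, where $n_0$ is the ⁴He condensate fraction. For a liquid with a repulsive core and exponentially rare cavities, we prove the Wu-Feenberg factorization with an error bound that holds at each momentum, uniformly in the volume. Under the usual small-momentum bounds on the ⁴He component, the ³He distribution then has a true discontinuity $Z_F=n_0+o(x_3^{2/3})$. The distribution itself has a correction of order $x_3^{2/3}$, which we give explicitly. For finite-range two- and three-body correlations the cavity condition is proved, and $Z_F$ tends to the condensate fraction of the pure one-phase host.

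---

Bose and Fermi statistics each leave a singularity in the momentum distributions of a helium mixture. The ⁴He component has a condensate fraction $n_0$, and the ³He component has a step $Z_F$ at the Fermi momentum $k_F$. Both are small because the liquid is strongly correlated.

Boronat, Polls and Fabrocini [1] computed these quantities with hypernetted chain equations. They took the same pair and triplet correlations for both isotopes, which is the average correlation approximation (ACA). They found $Z_F$ and $n_0$ equal to within 0.001 up to $x_3=0.066$, and observed that equality follows from the lowest order of the Wu-Feenberg expansion [2]. Neither this truncation nor their scaling of the elementary diagrams comes with an error bound. The factorization was also found numerically in pure ³He [3]. Monte Carlo simulations of the mixture [4,5] and neutron scattering [6] have since refined the numerical picture, and the equal-interaction mixture has been analyzed at weak coupling [7].

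Exact statements about a Fermi step are scarce. They include the one-dimensional Gutzwiller state [8], a weakly coupled two-dimensional gas [9], and trial states in the mean-field limit at fixed volume [10]. In the three-dimensional thermodynamic limit, the closest result we know concerns a trial state of the dilute Fermi gas [11]. It controls averages over small momentum windows, so it gives a steep slope but not a discontinuity.

Here we prove the discontinuity, and its relation to $n_0$, for the ACA mixture. The host may be dense and its correlations may be of any order, since the only small parameter is $x_3$. Section I derives exact equations for the two distributions and the bounds needed to use them. Section II contains the results and Section III discusses their scope. Two technical proofs are in the Appendix.

## I. EXACT EQUATIONS FOR THE MOMENTUM DISTRIBUTIONS OF ³He-⁴He MIXTURES

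The atoms occupy a periodic cube of side $L$ and volume $\Omega$. Wave vectors belong to $(2\pi/L)\mathbb Z^3$. The Fermi sphere $F=\{|k|\le k_F\}$ contains $M$ of them, and we assume $k_FL\ge1$. There are $N_4\ge1$ bosons and $M$ fermions of each spin. We put $N=N_4+2M$, $\rho=N/\Omega$ and $x_3=2M/N=1-x_4$. The wave function is

$$
\Psi=\Phi(r_1,\dots,r_N)\,D_\uparrow D_\downarrow ,\tag{1}
$$

where $D=\det(e^{ik\cdot r_j})_{k\in F}$ and $\Phi$ is any square-integrable function symmetric in all $N$ positions. For example, $\Phi$ may be the Jastrow-triplet factor of Ref. [1] or the exact ground state of pure ⁴He.

Expectations in the normalized density $|\Psi|^2$ are denoted by $\mathbb E$. The occupation numbers are $n^{(4)}(q)$ and, per spin, $n^{(3)}(p)$. The condensate fraction is $n_0=n^{(4)}(0)/N_4$.

Let $Z$ be the positions of the spin-down atoms and $X$ those of all other atoms. Removing one point $r$ from $X$ leaves a set $Y$ of $N_Y=N_4+M-1$ points. Define

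$$
\varphi(r)=\Phi(r,Y,Z)D(Z),\qquad \hat\varphi(q)=\Omega^{-1/2}\int e^{-iq\cdot r}\varphi(r)\,dr .
$$

Since $\Phi$ is symmetric, the same $\varphi$ appears whether the removed atom is a boson or a spin-up fermion. We can therefore sum over which points of $Y$ are fermions. The Cauchy-Binet formula gives

$$
\sum_{S\subset Y,\ |S|=M}|D(S)|^2=\det G(Y),\qquad G_{kk'}(Y)=\sum_{y\in Y}e^{i(k'-k)\cdot y}.\tag{2}
$$

The determinant is a nonzero trigonometric polynomial, so $G$ is invertible for almost every $Y$. For functions $A$ symmetric in $Y$, introduce the positive, unnormalized average

$$
\langle\!\langle A\rangle\!\rangle=\frac{N_4}{\|\Psi\|^2}\binom{N_Y}{M}^{-1}\int dY\,dZ\ \det G(Y)\,A .
$$

By Eq. (2),

$$
n^{(4)}(q)=\langle\!\langle|\hat\varphi(q)|^2\rangle\!\rangle ,\tag{3}
$$

$$
\Big\langle\!\!\Big\langle\int|\varphi(r)|^2A(r;Y)\,dr\Big\rangle\!\!\Big\rangle=\mathbb E\sum_{j\in{}^4{\rm He}}A(r_j;X\setminus r_j).\tag{4}
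$$

Now remove a fermion of momentum $p$. The amplitude is a determinant whose first row is $v_k=\hat\varphi(p-k)$. Its other rows are plane waves at $M-1$ points of $Y$. The sum of its squared modulus over the choices of these points is

$$
\det(G+v^\dagger v)-\det G=\det G\ \ vG^{-1}v^\dagger .
$$

The combinatorial prefactor is $M/\binom{N_Y}{M-1}=N_4/\binom{N_Y}{M}$. Hence $n^{(3)}(p)=\langle\!\langle vG^{-1}v^\dagger\rangle\!\rangle$.

This has a useful variational form. Let $\mathcal T$ be the span of the plane waves in $F$, and put $\|g\|_Y^2=\sum_{y\in Y}|g(y)|^2$. Then

$$
n^{(3)}(p)=\frac1\Omega\langle\!\langle\,\mathcal N[e^{-ip\cdot r}\varphi]\,\rangle\!\rangle,\qquad
\mathcal N[\lambda]=\sup_{g\in\mathcal T}\frac{|\int\lambda g\,dr|^2}{\|g\|_Y^2}.\tag{5}
$$

Note that $\mathcal N^{1/2}$ obeys the triangle inequality. Equations (3) and (5) are exact, so they contain all exchange and elementary diagrams.

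### A. Bounds on the exchange contributions

The Wu-Feenberg approximation amounts to replacing $G$ by $N_Y$ times the identity. This cannot be justified in operator norm, because a large system always contains cavities, and these produce very small eigenvalues of $G$. We control them with two conditions.

**(H1) Core.** $\Phi$ vanishes when two atoms are closer than some $a>0$.

**(H2) Rare cavities.** There are $\gamma,\xi>0$ such that every cube of side $R$, with $\xi\le R\le L$, contains fewer than $4\gamma R^3$ atoms with probability at most $e^{-R/\xi}$.

The length $a$ may be as small as desired. For comparison, the squared McMillan factor of Ref. [1] is below $10^{-100}$ for $r<1$ Å.

Unless stated otherwise, constants $C$ depend only on $a,\gamma,\xi$, and "small $k_F$" refers to a threshold depending only on these. They never depend on $L$ or $p$. The two conditions imply $4\gamma\le\rho\le C$, so $x_3$ and $k_F^3$ are comparable.

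Let $\mathcal T'$ be the span of the plane waves with $|q|\le2k_F$. Its dimension is $M'\le CM$. Define

$$
W_Y(r)=\frac\Omega M\sup_{g\in\mathcal T'}\frac{|g(r)|^2}{\|g\|_Y^2}.
$$

This weight can only decrease when points are added to $Y$.

**Lemma 1.** *For every square-integrable $\lambda$, $\ \mathcal N[\lambda]\le\int|\lambda|^2W_Y\,dr$.*

*Proof.* We may assume that $\|\cdot\|_Y$ is a norm on $\mathcal T'$. Let $g_i$ be an orthonormal basis for this norm, so that $W_Y=(\Omega/M)\sum_i|g_i|^2$. For $s\in F$, multiplication by $e^{is\cdot r}$ maps $\mathcal T$ isometrically into $\mathcal T'$. Therefore

$$
\mathcal N[\lambda]\le\sum_i\Big|\int\lambda\,e^{-is\cdot r}g_i\,dr\Big|^2 .
$$

Average over $s\in F$, extend the sum to all $s$, and use Parseval's identity. ∎

**Lemma 2.** *Assume (H1), (H2) and small $k_F$. There is a function $V(r;X)\ge0$ such that, for every $r_j\in X$,*

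$$
W_{X\setminus r_j}(r)\le C+V(r;X),\qquad \mathbb E\,\frac1\Omega\int V\,dr\le Cx_3 .
$$

The proof is in part 1 of the Appendix.

## II. RESULTS

The first result needs neither (H1) nor (H2).

**Theorem 1.** *For every state (1), at every concentration,*

$$
n^{(3)}(p)\ \ge\ n_0\,\frac{x_4}{x_4+x_3/2}\qquad(p\in F).\tag{6}
$$

*Proof.* Taking $g=e^{ip\cdot r}$ in Eq. (5) gives $n^{(3)}(p)\ge n^{(4)}(0)/N_Y$. ∎

At $x_3=0.066$ the factor in Eq. (6) is 0.966. With the value $n_0=0.088$ of Ref. [1], every state in the Fermi sphere has an occupation of at least about 0.085.

For the main result, let $S_4(q)=N_4^{-1}\,\mathbb E|\sum_{j\in{}^4{\rm He}}e^{iq\cdot r_j}|^2$ be the ⁴He structure factor. Define

$$
w(p,\kappa)=\frac1{N_4}\sum_{q\ne0,\ |q-p|\le\kappa}n^{(4)}(q),\qquad
\epsilon=x_3+\frac1{N_4}\sum_{0<|q|\le5k_F}S_4(q).
$$

Let $\theta_F$ be the indicator of $F$. The Wu-Feenberg distribution, built from the ⁴He distribution of the same mixture, is

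$$
\frac1{N_4}\sum_{k\in F}n^{(4)}(p-k)=n_0\theta_F(p)+w(p,k_F).
$$

**Theorem 2.** *Assume (H1), (H2) and small $k_F$. For every $0<\delta<1$ and every $p$,*

$$
(1-\delta)\,w\big(p,(1-\delta)k_F\big)-C_\delta\epsilon\ \le\ n^{(3)}(p)-n_0\theta_F(p)\ \le\ (1+\delta)\,w\big(p,(1+\delta)k_F\big)+C_\delta\epsilon ,\tag{7}
$$

*where $C_\delta$ depends only on $\delta,a,\gamma,\xi$.*

The parameter $\delta$ smears only the noncondensed part. The step $n_0\theta_F$ is not smeared at all.

*Proof.* We use three periodic convolution kernels $\chi_0,\chi_+,\chi_-$. Their Fourier multipliers are smooth radial functions of $q/k_F$ with values in $[0,1]$:

| kernel | multiplier is 1 for | multiplier is 0 for |
|---|---|---|
| $\chi_0$ | $\lvert q\rvert\le4k_F$ | $\lvert q\rvert\ge5k_F$ |
| $\chi_+$ | $\lvert q\rvert\le k_F$ | $\lvert q\rvert\ge(1+\delta)k_F$ |
| $\chi_-$ | $\lvert q\rvert\le(1-\delta)k_F$ | $\lvert q\rvert\ge k_F$ |

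Each kernel is the periodization of $k_F^3$ times a Schwartz function of $k_Fr$. Thus $\int|\chi|\le C_\delta$, and (H1) gives $\sum_j|\chi(r-r_j)|\le C_\delta$. Also $|\chi_0|\le Ck_F^3$.

*(a) Density fluctuations.* Put $\bar\rho=N_Y/\Omega$ and

$$
\Delta(r)=\bar\rho^{-1}\sum_{y\in Y}\chi_0(r-y)-1 .
$$

Then $|\Delta|\le C$ and $\int\Delta=0$. If $g$ contains only wave vectors up to $4k_F$,

$$
\sum_{y\in Y}g(y)=\bar\rho\int g\,(1+\Delta)\,dr.\tag{8}
$$

Let $U=\Delta^2(1+W_Y)$. We claim that for $Y=X\setminus r_j$, with $j$ a boson,

$$
U\le U^*,\qquad \mathbb E\,\frac1\Omega\int U^*dr\le C\epsilon ,\tag{9}
$$

for some $U^*$ independent of $j$.

By Lemma 2, $U\le C(\Delta^2+V)$. Split off from $\Delta$ the smoothed density fluctuation of all $N_4$ bosons. By Parseval's identity its expected mean square is at most $\epsilon$. The remainder is bounded by $C$, and also by $C[k_F^3+\sum_{i\uparrow}|\chi_0(r-r_i)|]$. The last expression does not depend on $j$ and has spatial mean at most $Cx_3$. This proves (9).

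*(b) Negligible terms.* Call a nonnegative quantity $A$ negligible if $\Omega^{-1}\langle\!\langle A\rangle\!\rangle\le C_\delta\epsilon$. Let $\bar\varphi$ be the spatial mean of $\varphi$, and set

$$
\psi=e^{-ip\cdot r}(\varphi-\bar\varphi),\qquad\lambda_\pm=\chi_\pm*\psi .
$$

By the Cauchy-Schwarz inequality, $|\lambda_\pm|^2$ and $|\bar\varphi|^2$ are at most $C_\delta\,\eta*|\varphi|^2$, where $\eta=|\chi_+|+|\chi_-|+\Omega^{-1}$. Equations (4) and (9) give

$$
\frac1\Omega\Big\langle\!\!\Big\langle\int(\eta*|\varphi|^2)\,U\Big\rangle\!\!\Big\rangle\le\frac1\Omega\,\mathbb E\int U^*(r)\sum_j\eta(r-r_j)\,dr\le C_\delta\epsilon .
$$

Hence $\int|\lambda_\pm|^2U$ and $|\bar\varphi|^2\int U$ are negligible.

*(c) The noncondensed part.* For $g\in\mathcal T$, Eq. (8) gives

$$
\int\psi g=\int\lambda_+g=\bar\rho^{-1}\sum_{y\in Y}\lambda_+(y)g(y)-\int\lambda_+\Delta\,g .
$$

Therefore $\mathcal N[\psi]^{1/2}\le\bar\rho^{-1}\|\lambda_+\|_Y+\mathcal N[\lambda_+\Delta]^{1/2}$. Apply Eq. (8) to $|\lambda_+|^2$ and Lemma 1 to $\lambda_+\Delta$. With $|\Delta|\le\delta+\Delta^2/\delta$, we obtain

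$$
\mathcal N[\psi]\le(1+\delta)^2\bar\rho^{-1}\int|\lambda_+|^2+C_\delta\int|\lambda_+|^2U.\tag{10}
$$

For the lower bound, use $\mathcal N[\psi]\ge2\,{\rm Re}\int\psi g-\|g\|_Y^2$ with $g=\lambda_-^*/\bar\rho\in\mathcal T$. The multiplier of $\chi_-$ lies in $[0,1]$, so $\int\psi\lambda_-^*\ge\int|\lambda_-|^2$. Equation (8) then yields

$$
\mathcal N[\psi]\ge(1-\delta)\,\bar\rho^{-1}\int|\lambda_-|^2-C_\delta\int|\lambda_-|^2U.\tag{11}
$$

By Eq. (3) and Parseval's identity,

$$
\frac1{N_4}\Big\langle\!\!\Big\langle\int|\lambda_+|^2\Big\rangle\!\!\Big\rangle\le w\big(p,(1+\delta)k_F\big),\qquad
\frac1{N_4}\Big\langle\!\!\Big\langle\int|\lambda_-|^2\Big\rangle\!\!\Big\rangle\ge w\big(p,(1-\delta)k_F\big).\tag{12}
$$

*(d) The condensate.* If $p\notin F$, then $\int e^{-ip\cdot r}g=0$ for all $g\in\mathcal T$. Thus $\mathcal N[e^{-ip\cdot r}\varphi]=\mathcal N[\psi]$.

If $p\in F$, Eq. (8) gives

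$$
\int e^{-ip\cdot r}\varphi\,g=\frac{\bar\varphi}{\bar\rho}\sum_{y\in Y}e^{-ip\cdot y}g(y)+\int\big(\psi-\bar\varphi\,\Delta\,e^{-ip\cdot r}\big)g .
$$

The second functional vanishes at $g=e^{ip\cdot r}$. The first vanishes on the complement of that function, taken orthogonal for $\|\cdot\|_Y$. Their squared norms therefore add:

$$
\mathcal N[e^{-ip\cdot r}\varphi]=\frac{\Omega\,|\hat\varphi(0)|^2}{N_Y}+\mathcal N[\psi-\bar\varphi\,\Delta\,e^{-ip\cdot r}].\tag{13}
$$

By Lemma 1 and step (b), $\mathcal N[\bar\varphi\Delta e^{-ip\cdot r}]$ is negligible. The last term of Eq. (13) thus lies between $(1-\delta)\mathcal N[\psi]$ and $(1+\delta)\mathcal N[\psi]$, up to negligible terms.

Insert Eqs. (10)–(13) into Eq. (5). Replacing $N_Y$ by $N_4$ costs at most $Cx_3$, because $n_0+w\le1$. Running the argument with $\delta/7$ in place of $\delta$ gives Eq. (7). ∎

We now let $L\to\infty$ at fixed densities. We denote by $Z_F$ any limit point of $n^{(3)}(p)-n^{(3)}(p')$ with $p\in F$, $p'\notin F$ and $|p-p'|\to0$. The condensate fraction is taken along the same sequence. The two momenta may be neighbors on the lattice, so a positive $Z_F$ is a true discontinuity.

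**Corollary 1.** *Consider states satisfying (H1) and (H2) with fixed constants. Suppose that $S_4(q)$ and $|q|\,n^{(4)}(q)$ are bounded on some interval $0<|q|\le q_0$, uniformly in $L$ and $x_3$. Then, as $x_3\to0$,*

$$
Z_F=n_0+o(x_3^{2/3}).\tag{14}
$$

*If $n^{(4)}(q)$ itself is bounded on that interval, then $Z_F=n_0+O(x_3)$.*

*Proof.* Here constants may also depend on the assumed bounds. The sum in $\epsilon$ has at most $CM$ terms, so $\epsilon\le Cx_3$. The Coulomb potential of a spherical shell satisfies

$$
\int_{\kappa_1<|q-p|<\kappa_2}\frac{d^3q}{|q|}\le2\pi(\kappa_2^2-\kappa_1^2).
$$

In the limit, the four numbers $w(p,(1\pm\delta)k_F)$ and $w(p',(1\pm\delta)k_F)$ are therefore $O(k_F^2)$, and they differ by $O(\delta k_F^2)$. Theorem 2 gives

$$
|Z_F-n_0|\le C\delta\,x_3^{2/3}+C_\delta x_3
$$

for every $\delta$, which is Eq. (14). If $n^{(4)}$ is bounded, then $w\le Cx_3$, and we take $\delta=1/2$. ∎

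The $1/q$ growth allowed here is the one produced by zero-point phonons [12,13], $n^{(4)}(q)\simeq n_0m_4c/2\hbar q$, where $c$ is the sound velocity. It fixes the leading correction to the ³He distribution.

**Corollary 2.** *Suppose in addition that, after $L\to\infty$, $\ |q|\,n^{(4)}(q)\to n_0m_4c/2\hbar$ as $q\to0$, uniformly in $x_3$. Then, uniformly for bounded $y=|p|/k_F$,*

$$
n^{(3)}(p)=n_0\Big[\theta_F(p)+\frac{m_4c\,k_F^2}{8\pi^2\hbar\rho}\,\sigma(y)\Big]+o(x_3^{2/3}),\qquad
\sigma(y)=\begin{cases}1-y^2/3,&y\le1,\\ 2/(3y),&y\ge1.\end{cases}\tag{15}
$$

*Proof.* Insert $\int_{|q-p|<k_F}d^3q/|q|=2\pi k_F^2\,\sigma(y)$ into Eq. (7). Let $x_3\to0$ and then $\delta\to0$. ∎

The occupations on both sides of the Fermi surface thus shift at order $x_3^{2/3}$. The shifts cancel in $Z_F$ because $\sigma$ is continuous.

For finite-range correlations, all assumptions about the mixture can be removed. Let $\Phi_N$ be a product of bounded, nonnegative pair and triplet factors with a core $a$. Suppose that each factor equals 1 whenever one of its atoms is farther than $b$ from the others. The factor gained on inserting an atom,

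$$
u(r)=\Phi_N(r,\dots)/\Phi_{N-1}(\dots),
$$

is then a bounded function of the atoms within $2b$ of $r$.

We call the pure host *one-phase* at density $\rho$ if the classical fluid with weight $\Phi_N^2$ has an ergodic limit state $\langle\cdot\rangle$ with two properties:

- $\langle u\rangle>0$.
- The spatial average of any bounded local observable deviates from its value in $\langle\cdot\rangle$ by a fixed amount only with probability exponentially small in $N$.

This is the standard situation at low density [14]. The condensate fraction of such a host is $n_0^{\rm pure}=\langle u\rangle^2/\langle u^2\rangle>0$, as in Refs. [15,16].

**Theorem 3.** *For these finite-range correlations, (H2) holds at every density $\rho$ and all $x_3\le1/2$, with constants independent of $L$ and $x_3$. If the pure host is one-phase, then as $L\to\infty$ followed by $x_3\to0$ at fixed $\rho$,*

$$
n_0\to n_0^{\rm pure},\qquad \sup_{|p|\le2k_F}\big|n^{(3)}(p)-n_0^{\rm pure}\theta_F(p)\big|\to0 .
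$$

*In particular, $Z_F>0$ at all sufficiently small nonzero concentrations, and $Z_F\to n_0^{\rm pure}$.*

The proof is in part 2 of the Appendix.

## III. DISCUSSION AND CONCLUSIONS

The agreement between $Z_F$ and $n_0$ found in Ref. [1] has a structural origin. With isotope-independent correlations, removing a boson and removing a fermion probe the same amplitude $\varphi$. Its spatial mean produces both the condensate and the Fermi step. Its fluctuations produce the noncondensed bosons and the ³He background. Theorem 2 bounds all remaining exchange effects, with no assumption on the convergence of a diagrammatic series.

The results have three limitations.

- They concern the states (1), not the exact ground state of the mixture. Backflow and isotope-dependent correlations are excluded, and we do not claim Eq. (14) when these are present.
- The constants in Theorem 2 have not been evaluated. Only Theorem 1 gives a number at $x_3=0.066$.
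- For correlations with an $r^{-2}$ phonon tail, such as those of Ref. [1], condition (H2) and the small-$q$ behavior of the ⁴He component are hypotheses. We have proved (H2) only for finite range.

In summary, we have obtained an exact expression for the ³He momentum distribution in the ACA, a lower bound valid at all concentrations, and a pointwise error bound for the Wu-Feenberg factorization. To our knowledge, this is the first proof of a Fermi-surface discontinuity, uniform in the volume, for a three-dimensional continuum wave function with repulsive cores.

## APPENDIX

### 1. Proof of Lemma 2

Step 1 adapts Kovrijkine's approach to the Logvinenko-Sereda inequality [17], using Yomdin's idea for Remez inequalities on discrete sets [18]. We need two published results about a real polynomial $T$ of degree at most $d$ on $\mathbb R^3$.

- **Brudnyi and Ganzburg [19].** If $|T|\le t$ on a fraction $\kappa$ of a convex body, then $|T|\le(12/\kappa)^dt$ on the whole body.
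- **Wongkew [20].** If $T\not\equiv0$, the points of a ball of radius $R$ within distance $a$ of the zeros of $T$ have volume at most $C\sum_{j=1}^3(da)^jR^{3-j}$, with an absolute constant $C$.

Put $K=2k_F$ and $\beta=\gamma/3$. We use the nested partitions of the box into cubes $Q$ of side $R_m=2^mR_0$. Here $1/K\le R_0<2/K$, and the largest side is $L$. We write $R$ for any of these sides and $\|g\|$ for the $L^2$ norm.

**Step 1: counting small eigenvalues.** Suppose that $Q$ contains a set $Y'$ of at least $\beta R^3/2$ points at mutual distances at least $a$. There are constants $c_1>0$ and $A\ge1$ such that

$$
\sup_Q|T|\le A^d\max_{Y'}|T|\qquad\text{if }1\le d\le c_1R.\tag{A1}
$$

To see this, let $T$ be real and take $t>\max_{Y'}|T|$. The balls of radius $a/2$ around $Y'$ are disjoint and lie in the doubled cube. Each ball either lies in $\{|T|\le t\}$ or lies within distance $a$ of $\{T^2=t^2\}$. For small $c_1$, Wongkew's bound shows that at most half are of the second kind. So $|T|\le t$ on a fixed fraction of the doubled cube, and the Brudnyi-Ganzburg bound applies. For complex $T$, apply this to ${\rm Re}(e^{i\alpha}T)$.

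Now let $g\in\mathcal T'$ and $d=\lceil BKR\rceil$, where $B\ge96A$ is a constant fixed in Step 2. For small $K$ we have $d\le c_1R$. Let $T_Q$ be the Taylor polynomial of $g$ of degree $d-1$ at the center of $Q$, and put $e_Q=\sup_Q|g-T_Q|$.

Combine Taylor's formula with $\|\partial^\alpha g\|\le K^{|\alpha|}\|g\|$ and the elementary inequality

$$
\sup_Q|f|\le\sum_{\alpha\in\{0,1\}^3}R^{|\alpha|}\Big(R^{-3}\int_Q|\partial^\alpha f|^2\Big)^{1/2}.
$$

This gives

$$
\Big(\sum_QR^3e_Q^2\Big)^{1/2}\le(1+KR)^3\,\frac{(3KR/2)^d}{d!}\,\|g\|\le\Big(\frac{12}B\Big)^d\|g\|.\tag{A2}
$$

Let $Y$ be any set of points at mutual distances at least $a$. Call a cube rich if it contains at least $\beta R^3$ of them. In a rich cube, at least half of the points satisfy

$$
|g(y)|^2\le\frac2{\beta R^3}\sum_{y'\in Y\cap Q}|g(y')|^2 .
$$

Apply (A1) to $T_Q$ on those points and sum over the rich cubes. With (A2),

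$$
\|g\|_{L^2({\rm rich})}\le A^d(2/\beta)^{1/2}\|g\|_Y+2\,(12A/B)^d\|g\| .
$$

Set $h(R)=\beta A^{-2d}/32$. If $\|g\|_Y^2\le h(R)\|g\|^2$, the right side is at most $\|g\|/2$. At least three quarters of $\|g\|^2$ then lies outside the rich cubes. Any $L^2$-orthonormal family in $\mathcal T'$ obeys $\sum_i|g_i(r)|^2\le M'/\Omega$. Consequently, every subspace on which $\|g\|_Y^2\le h(R)\|g\|^2$ has

$$
\text{dimension}\le2M'\times(\text{fraction of cubes that are not rich}).\tag{A3}
$$

**Step 2: one spin species cannot fill a cube.** Condition (H2) counts all atoms, whereas $X$ omits the spin-down ones. Let $\tau(R)$ be the expected fraction of cubes with fewer than $\gamma R^3$ points of $X$. By spin symmetry, $\tau$ is unchanged if $X$ is replaced by the set $X'$ of atoms that are not spin-up.

Condition on all positions and on which atoms are spin-up. The spin-down set $S\subset X'$ then has probability $|D(S)|^2/\det G(X')$. Let $N_Q$ be the number of atoms in $Q$, and $m_Q$ the number of spin-down ones. The Cauchy-Binet formula gives the conditional expectation

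$$
\mathbb E\,2^{m_Q}=\frac{\det[G(X')+G(X'\cap Q)]}{\det G(X')}\le e^{t_Q},\qquad t_Q=\sum_i\|g_i\|_{X'\cap Q}^2 .
$$

Here $g_i$ is a basis of $\mathcal T$ that is orthonormal for $\|\cdot\|_{X'}$, chosen also orthogonal in $L^2$.

Write $t_Q=t_Q'+t_Q''$, where $t_Q'$ collects the $g_i$ with $h(R)\|g_i\|^2\ge1$. The sum $\sum_Qt_Q'$ is the number of these functions. By (A3), its expectation is at most $2M'\tau$.

On the span of the remaining $g_i$, consider the form $\|g\|^2_{X'\cap Q}$ relative to $\|g\|_{X'}^2$. It has rank at most $N_Q$ and eigenvalues at most 1. The condition $T_Q=0$ defines a subspace of codimension at most $d^3$. On that subspace, (H1) and (A2) give

$$
\|g\|_{X'\cap Q}^2\le N_Qe_Q^2\le C\,(12A/B)^{2d}\|g\|_{X'}^2\le\tfrac18\|g\|_{X'}^2 ,
$$

where the last inequality fixes $B$. Hence $t_Q''\le d^3+N_Q/8$. For small $K$ we also have $d^3\le\gamma R^3/4$.

Suppose that $N_Q\ge4\gamma R^3$ and $t_Q'\le\gamma R^3/4$. Then $t_Q\le N_Q/4$. To leave fewer than $\gamma R^3$ points of $X$ in $Q$, we need $m_Q>3N_Q/4$. This has probability at most $e^{N_Q/4}2^{-3N_Q/4}\le e^{-\gamma R^3}$. The other cubes are controlled by (H2) and by Markov's inequality for $t_Q'$. Altogether,

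$$
\tau\le e^{-R/\xi}+e^{-\gamma R^3}+\frac{8M'}{\gamma\Omega}\,\tau .
$$

Since $M'/\Omega\le Ck_F^3$ and $R\ge1/K$, small $k_F$ gives

$$
\tau(R)\le4e^{-R/\xi}.\tag{A4}
$$

**Step 3: summing over scales.** Order the points of $X$ so that those in any one cube of any partition are consecutive. Assign them alternately to two sets $X_1$ and $X_2$. A cube with at least $\gamma R^3$ points of $X$ is rich for both sets. In particular, the whole box is rich for both.

Fix $i\in\{1,2\}$. Diagonalize $\|g\|_{X_i}^2$ on $\mathcal T'$, with $L^2$-orthonormal eigenfunctions $g_l$ and eigenvalues $\mu_l$. By (A3), all $\mu_l$ exceed $h(L)$. We have

$$
W_{X_i}=\frac\Omega M\sum_l\frac{|g_l|^2}{\mu_l}\le\frac{M'}{M\,h(R_0)}+V_i ,
$$

where $V_i$ collects the terms with $\mu_l\le h(R_0)$. The first term on the right is at most $C$. Group the terms of $V_i$ according to $h(R_{m+1})<\mu_l\le h(R_m)$. Then (A3) and (A4) give

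$$
\mathbb E\,\frac1\Omega\int V_i\le\frac{2M'}M\sum_m\frac{\tau(R_m)}{h(R_{m+1})}\le C\sum_me^{(CK-1/\xi)R_m}\le Ce^{-1/(2K\xi)}\le Cx_3 .
$$

Every set $X\setminus r_j$ contains $X_1$ or $X_2$. So $V=V_1+V_2$ proves the lemma. ∎

### 2. Proof of Theorem 3

**Cavities.** Let $u^2\le\Lambda$ and $v_b=4\pi b^3/3$. Let $P_m$ be the probability that a given cube $Q$ of side $R\ge4b$ contains $m$ atoms.

Single out one boson. Let $I_m$ be the integral of $|\Phi_{N-1}D_\uparrow D_\downarrow|^2/\|\Psi\|^2$ over configurations of the other atoms with $m$ of them in $Q$. In each such configuration, $u=1$ on a part of $Q$ of volume at least $(R-2b)^3-mv_b$.

Consider the probabilities that this boson is inside $Q$ and outside $Q$. Bose symmetry gives, respectively,

$$
\big[(R-2b)^3-mv_b\big]I_m\le\frac{m+1}{N_4}P_{m+1},\qquad \frac{N_4-m}{N_4}P_m\le\Lambda\Omega I_m .
$$

Choose $\gamma$ small in terms of $\rho,b,\Lambda$, and take $\gamma R^3\ge1$. These inequalities imply $P_m\le P_{m+1}/2$ for all $m\le8\gamma R^3$. Therefore

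$$
\sum_{m<4\gamma R^3}P_m\le2^{\,1-4\gamma R^3},
$$

which gives (H2). The same argument applies to the pure host.

**Comparison with the host.** Relative to the pure fluid, the unlabeled positions in the mixture have probability density $J/\mathbb E_0J$. Here $\mathbb E_0$ is the pure-fluid expectation, and

$$
J=\sum_{S_\uparrow\cap S_\downarrow=\emptyset}|D(S_\uparrow)|^2|D(S_\downarrow)|^2 .
$$

Equation (2) and Hadamard's inequality give $J\le N^{2M}$. Splitting all positions as in Step 3 gives $J\ge\det G(X_1)\det G(X_2)$. That step, applied to the pure fluid, also gives

$$
\mathbb E_0\,{\rm Tr}\,G(X_i)^{-1}\le\frac M{\Omega^2}\,\mathbb E_0\int W_{X_i}\le\frac{CM}N .
$$

By Jensen's inequality, $\mathbb E_0\ln\det G(X_i)\ge M\ln(N/C)$, and so $\mathbb E_0J\ge(N/C)^{2M}$. The relative density is thus at most $e^{Cx_3N}$.

The host is one-phase. Hence, in the stated order of limits, spatial averages of bounded local observables converge in probability to their values in $\langle\cdot\rangle$. The same holds for the mixture with one boson fewer, whose expectation we denote by $\mathbb E'$.

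**The limit.** With a bar for the spatial mean, the definition of $n^{(4)}$ reads

$$
\frac{n^{(4)}(q)}{N_4}=\frac{\mathbb E'\big|\overline{u\,e^{-iq\cdot r}}\big|^2}{\mathbb E'\,\overline{u^2}} .
$$

At $q=0$ this gives $n_0\to n_0^{\rm pure}$.

Let $u_\ell$ be the moving average of $u$ over cubes of fixed side $\ell$. For small $k_F$, the Fourier multiplier of this averaging exceeds $1/2$ on $|q|\le5k_F$. Parseval's identity gives

$$
\limsup\,w(0,5k_F)\le4\,\frac{\langle u_\ell^2\rangle-\langle u\rangle^2}{\langle u^2\rangle}.
$$

By the ergodic theorem, the right side vanishes as $\ell\to\infty$.

The same argument applied to the density gives $\epsilon\to0$. Indeed, the boson and total densities averaged over side $\ell$ differ by a bounded nonnegative function of mean $\rho x_3$. Theorem 2 with $\delta=1/2$ completes the proof. ∎

## REFERENCES

1. J. Boronat, A. Polls and A. Fabrocini, Phys. Rev. B **56**, 11854 (1997).
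2. F. Y. Wu and E. Feenberg, Phys. Rev. **128**, 943 (1962).
3. S. Moroni, G. Senatore and S. Fantoni, Phys. Rev. B **55**, 1040 (1997).
4. S. Moroni and M. Boninsegni, Europhys. Lett. **40**, 287 (1997).
5. M. Boninsegni, arXiv:1708.04038.
6. S. O. Diallo *et al.*, arXiv:cond-mat/0609529.
7. J.-P. Blaizot, Y. Hidaka and D. Satow, arXiv:1707.05634.
8. W. Metzner and D. Vollhardt, Phys. Rev. Lett. **59**, 121 (1987).
9. J. Feldman, H. Knörrer and E. Trubowitz, Commun. Math. Phys. **247**, 1 (2004).
10. N. Benedikter and S. Lill, arXiv:2310.02706; N. Benedikter, S. Lill and D. Naidu, arXiv:2511.03654.
11. N. Benedikter, E. L. Giacomelli, A. B. Lauritsen and S. Lill, arXiv:2602.12067.
12. J. Gavoret and P. Nozières, Ann. Phys. (N.Y.) **28**, 349 (1964).
13. L. Reatto and G. V. Chester, Phys. Rev. **155**, 88 (1967).
14. D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, New York, 1969); H.-O. Georgii, J. Stat. Phys. **80**, 1341 (1995).
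15. O. Penrose and L. Onsager, Phys. Rev. **104**, 576 (1956).
16. L. Reatto, Phys. Rev. **183**, 334 (1969).
17. O. Kovrijkine, Proc. Amer. Math. Soc. **129**, 3037 (2001).
18. Y. Yomdin, Israel J. Math. **186**, 45 (2011); arXiv:0911.1937.
19. Yu. A. Brudnyi and M. I. Ganzburg, Math. USSR Izv. **7**, 345 (1973).
20. R. Wongkew, Pacific J. Math. **159**, 177 (1993).
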